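\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}[section]

\title{Stationary Circulation and the Noise Penalty\\ of Antithetic Integral Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antithetic integral feedback, introduced by Briat, Gupta, and Khammash in 2016,
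uses two mutually annihilating species to hold the mean of a third at a
prescribed value. Moment closures, linear noise approximations, and simulations
have led to the conjecture that the standard form of this controller always
pays for this with increased variance. We prove the conjecture for the exact
Markov chain.

The controlled system is a cascade of any length, with linear degradation and
nondecreasing Lipschitz production rates. For every annihilation rate and every
set point strictly inside the range of the actuator, we show that the closed
loop is positive recurrent and that its output $X_N$ has Fano factor
\[
F_{X_N}>1 .
\]
If the cascade is linear, as in the mRNA--protein model, then \emph{every} entry
of its stationary covariance matrix is strictly larger than in the unregulated
cascade with the same means. For mass-action kinetics the results hold for all
positive rate constants.

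The proof resembles Anderson's signed-monotonicity method but treats a frustrated loop.
Such a loop preserves no signed order, but it does preserve an orientation of
the unit squares of the lattice. We deduce that the stationary probability
current circulates in a fixed direction in each coordinate plane, and we
identify the noise penalty with one of these circulations.

When annihilation is instantaneous, a stationary information-flow argument also
gives a quantitative penalty for networks of arbitrary topology, with no
monotonicity assumption.
\end{abstract}

\section{Introduction}

A basic goal of synthetic biology is to keep the abundance of a molecular
species at a chosen level when the parameters of the surrounding network are
unknown. The antithetic controller of Briat, Gupta, and Khammash \cite{BGK2016}
achieves this with two species. The first, $Z_1$, is made at a constant rate
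$\mu$ and drives production in the controlled network. The second, $Z_2$, is
made at rate $\theta X$, where $X$ is the output. The two remove one another
through the reaction $Z_1+Z_2\to\emptyset$. Their difference $Z_2-Z_1$ has
drift $\theta X-\mu$, so at stationarity
\[
\E[X]=\mu/\theta ,
\]
whatever the other parameters may be. This property is called robust perfect
adaptation, and the controller has been built in living cells \cite{Aoki2019}.

Adaptation of the mean says nothing about individual cells. Their variability is
measured by the Fano factor $F_X:=\Var(X)/\E[X]$. The natural comparison is with
the \emph{open loop}, in which the controller is replaced by a constant input
that yields the same mean. If $Z_1$ drives the production of $X$ directly and
$X$ degrades linearly, the open-loop law is Poisson and has $F_X=1$.

Negative feedback often reduces noise, but the evidence for this controller
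points the other way. Briat, Gupta, and Khammash \cite{BGK2018} used a moment
closure to derive a variance formula for controlled gene expression, and it
exceeds the open-loop variance. Olsman, Xiao, and Doyle \cite{OXD2019} found a
similar penalty in an approximate analysis. Kell, Ripsman, and Hilfinger
\cite{KRH2023} gave further support for the penalty. They also showed that it
can disappear if the controller species degrade, or if $Z_2$ replaces $Z_1$ as
the actuator. This literature leads to the following statement.

\begin{quote}
\emph{Noise-penalty conjecture.} Suppose that the controller acts through $Z_1$
and that its species are removed only by annihilation. Then, for a birth--death
species or for the mRNA--protein model, no choice of parameters brings the
stationary variance of the output below its open-loop value.
\end{quote}

The difficulty is that the bimolecular reaction prevents the moment equations
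from closing. To our knowledge the conjecture has not been proved at a finite
annihilation rate, even for one controlled species with mass-action kinetics.
The recent information-theoretic analysis of antithetic control by Tka\v{c}ik,
Gagrani, and Khammash \cite{TGK2026} also relies on the linear noise
approximation.

Exact noise bounds are now available for a different class of models. Ripsman,
Kell, and Hilfinger \cite{RKH2025} used stationary information flows to obtain a
tradeoff among Fano factors in networks where each reaction changes one species.
They name complex formation, and the conjectured bounds of \cite{KRH2023}, as
lying beyond their argument. Anderson \cite{Anderson2026} made that argument
rigorous (see \cite{Anderson2026b} for bursts) and added a second method. He
writes $F_X-1$ as a covariance between $X$ and its production rate, and obtains
the sign of this covariance from a semigroup that preserves a signed order. The
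method requires the interaction graph to be structurally balanced, meaning that
no cycle has an odd number of negative edges. The antithetic loop is a cycle
with exactly one negative edge (Figure~\ref{fig:loop}), so it is frustrated and
the method does not apply as it stands.

\begin{figure}[h]
\centering
\begin{tikzpicture}[
 main/.style={draw, rounded corners, thick, minimum height=7mm},
 act/.style={-{Latex[length=2.5mm]}, thick, blue, shorten >=2pt},
 inh/.style={-{Bar[width=3mm]}, thick, red, shorten >=3pt}]
\node[main] (a) at (0,0) {$X_0=Z_1$};
\node[main] (b) at (2.5,0) {$X_1$};
\node (c) at (4.4,0) {$\cdots$};
\node[main] (d) at (6.3,0) {$X_N$};
\node[main] (e) at (3.2,-1.7) {$X_{N+1}=Z_2-Z_1$};
\draw[act] (a) -- node[above] {$+$} (b);
\draw[act] (b) -- node[above] {$+$} (c);
\draw[act] (c) -- node[above] {$+$} (d);
\draw[act] (d) -- node[below right] {$+$} (e);
\draw[inh] (e) -- node[below left] {$-$} (a);
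\end{tikzpicture}
\caption{The antithetic loop in the coordinates used in the proof. The output
$X_N$ raises the integrator $Z_2-Z_1$, which speeds up the removal of $Z_1$.
Production of $Z_1$ changes both $X_0$ and $X_{N+1}$ and is treated separately.}
\label{fig:loop}
\end{figure}

Our main result, Theorem~\ref{thm:main}, proves the conjecture with strict
inequality and for cascades of any length. The output of a monotone nonlinear
cascade is always super-Poissonian. In a linear cascade, the controller
increases every variance and every covariance. Existence of the stationary law
and of its moments is part of the conclusion. The theorem includes parameters
for which the deterministic equilibrium is unstable, where the linear noise
approximation has no stationary solution.

The proof uses the same covariance identity, and its positivity argument
resembles Anderson's second method, one dimension up. Preservation of an
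order is a positivity property of the generator acting on the \emph{edges} of the
lattice. For the antithetic loop this fails, because a perturbation returns from
one trip around the loop with its sign reversed. On oriented \emph{squares},
that sign is cancelled by the exchange of the two sides of the square, and
positivity is restored. We use this to write the stationary current as the
boundary of a nonnegative combination of squares
(Proposition~\ref{prop:circulation}). The covariance that determines the Fano
factor is then a sum of nonnegative terms.

Several ingredients have antecedents. The planar nature of deterministic
monotone cyclic systems was discovered by Mallet-Paret and Smith \cite{MPS1990}.
Its linear form is the positivity of the second additive compound of the
Jacobian; see \cite{WM2021}. Extending a forward generator to currents and higher
forms is familiar for diffusions \cite{TK2004}, and semigroup proofs of
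correlation inequalities go back to Harris \cite{Harris1977}.

Our second result, Theorem~\ref{thm:info}, treats instantaneous annihilation by
the information-flow method of \cite{RKH2025,Anderson2026}. It allows any
topology and nonmonotone rates. At finite annihilation rate we make no claim
beyond monotone cascades.

Section~\ref{sec:model} defines the model and states the main theorem.
Section~\ref{sec:box} constructs a finite-box approximation with uniform moment
bounds. Section~\ref{sec:circulation} determines the sign of the stationary
circulation, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:info} proves the information-flow bound.

\section{The antithetic model: hypotheses and main theorem}
\label{sec:model}

\subsection{The closed loop and the open loop}

Fix $N\ge1$, positive constants $\mu,\theta,\eta,\tau_1,\dots,\tau_N$, and
functions $f_1,\dots,f_N:\Z_{\ge0}\to[0,\infty)$. The \emph{closed loop} is the
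continuous-time Markov chain $(Z_1,Z_2,X_1,\dots,X_N)$ on $\Z_{\ge0}^{N+2}$ with
reactions
\begin{equation}\label{eq:model}
\begin{gathered}
\emptyset\xrightarrow{\ \mu\ }Z_1,\qquad
\emptyset\xrightarrow{\ \theta x_N\ }Z_2,\qquad
Z_1+Z_2\xrightarrow{\ \eta z_1z_2\ }\emptyset,\\
\emptyset\xrightarrow{\ f_i(x_{i-1})\ }X_i,\qquad
X_i\xrightarrow{\ x_i/\tau_i\ }\emptyset\qquad(1\le i\le N).
\end{gathered}
\end{equation}
The labels are transition rates, and we use the convention $X_0:=Z_1$. We write
$\Lambda$ for the sum of all the rates in \eqref{eq:model}.

The \emph{open loop with input $u\ge0$} is the chain $(X_1,\dots,X_N)$ defined by
the second line of \eqref{eq:model}, with $f_1(x_0)$ replaced by $u$. We denote
its stationary mean output by $m(u)$. Lemma~\ref{lem:open} shows that $m(u)$ is
well defined under (A1) below.

\subsection{Standing hypotheses}

\begin{assumption}\label{ass:standing}
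The rates satisfy the following two conditions.
\begin{enumerate}[label=\textup{(A\arabic*)}, leftmargin=3em]
\item \emph{Monotone production.} There is $\ell<\infty$ with
$0\le f_i(a+1)-f_i(a)\le\ell$ for all $i$ and $a$.
\item \emph{Reachable set point.} There is an integer $z_*$ with
\[
m\big(f_1(0)\big)<\frac{\mu}{\theta}<m\big(f_1(z_*)\big).
\]
\end{enumerate}
\end{assumption}

Condition (A2) forces every $f_i$ to be nonconstant, since otherwise its two
outer terms would be equal. Neither condition involves $\eta$.

We call the cascade \emph{linear} if $f_i(a)=\beta_i+\kappa_ia$ for
$2\le i\le N$, with $\beta_i\ge0$ and $\kappa_i>0$. The actuation function $f_1$
may still be nonlinear. For a linear cascade, put
\begin{equation}\label{eq:gain}
v_1:=\tau_1,\qquad v_i:=\kappa_i\tau_iv_{i-1}\quad(2\le i\le N).
\end{equation}
Then $m(u)=m(0)+v_Nu$, so exactly one input gives $m(u)=\mu/\theta$. We write
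$\Cov^\circ$ for stationary covariances in the open loop with that input.

\subsection{Statement of the main theorem}

\begin{theorem}[Noise penalty of antithetic control]\label{thm:main}
Under Assumption~\ref{ass:standing}, the closed loop is irreducible,
nonexplosive, and positive recurrent. Under its stationary law $\pi$, the
variables $X_0,\dots,X_N$ have moments of all orders, $\E_\pi[X_N]=\mu/\theta$,
and the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}, leftmargin=2.2em]
\item For $0\le i\le N$ and every nondecreasing $\phi$ of polynomial growth,
$\Cov_\pi(\phi(X_i),X_N)\ge0$. Moreover
$\Cov_\pi(f_1(Z_1),X_N)\ge\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta:=\frac{\mu\eta}{\theta}\,
\E_\pi\!\left[\frac{Z_1\big(f_1(Z_1)-f_1(Z_1-1)\big)}{\Lambda-\eta Z_1}\,;\
Z_1\ge1,\ Z_2\ge1\right]>0 .
\end{equation}
\item The output is strictly super-Poissonian: $F_{X_N}>1$.
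\item If the cascade is linear, then for all $1\le i,j\le N$,
\begin{equation}\label{eq:covariance}
\Cov_\pi(X_i,X_j)\ \ge\ \Cov^\circ(X_i,X_j)+\frac{v_iv_j}{v_N}\,\Delta .
\end{equation}
\end{enumerate}
\end{theorem}

For mass-action kinetics there is nothing to check.

\begin{corollary}[Mass-action kinetics]\label{cor:mass}
Let $f_i(a)=\kappa_ia$ for $1\le i\le N$. For all positive values of
$\mu,\theta,\eta,\kappa_i,\tau_i$, each of $X_1,\dots,X_N$ has strictly larger
stationary variance in the closed loop than in the open loop with the same means.
\end{corollary}

\begin{proof}
Condition (A1) is clear. Since $m(f_1(z))=v_N\kappa_1z$, condition (A2) holds for
large $z_*$. Apply \eqref{eq:covariance} with $i=j$.
\end{proof}

\begin{example}[Gene expression]
Take $N=2$ in Corollary~\ref{cor:mass}, with $X_1$ an mRNA and $X_2$ its protein.
Inserting the classical open-loop variance in \eqref{eq:covariance} gives
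\[
F_{X_2}\ >\ 1+\frac{\kappa_2\tau_1\tau_2}{\tau_1+\tau_2}
\]
for every choice of the controller parameters $\mu,\theta,\eta,\kappa_1$.
\hfill$\triangle$
\end{example}

\section{Finite-box approximation and moment bounds}
\label{sec:box}

Assumption~\ref{ass:standing} is in force through Section~\ref{sec:proof}. The
purpose of this section is to show that inequalities proved on finite boxes pass
to the closed loop. We begin with the open loop, whose Poisson equation supplies
our Lyapunov functions.

\subsection{The open-loop Poisson equation}

For $R\in\N\cup\{\infty\}$, let $G_u^R$ be the generator of the open loop with
input $u$ in which production of $X_i$ is switched off at $x_i=R$. For finite $R$
its state space is $\{0,\dots,R\}^N$.

\begin{lemma}[Monotone solution of the Poisson equation]\label{lem:open}
The chain generated by $G_u^R$ has a unique stationary law, with finite mean
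output $m_R(u)$. There is a nonnegative, coordinatewise nondecreasing, Lipschitz
function $\chi_u^R$ such that
\begin{equation}\label{eq:poisson}
G_u^R\chi_u^R(x)=\theta\big(m_R(u)-x_N\big).
\end{equation}
Moreover, $\liminf_{R\to\infty}m_R(u)\ge m_\infty(u)=m(u)$.
\end{lemma}

\begin{proof}
The rates grow at most linearly, so the chain is nonexplosive and has finite
moments at finite times. Couple copies started from $x\le x'$ by firing each
reaction in both copies at the smaller of its two rates, and in one copy at the
excess rate. If the $i$th coordinates agree, the death rates agree and the lower
copy has the smaller birth rate. Hence the coupling preserves the order.

Let $R=\infty$. The means $a_i(t)$ satisfy $\dot a_1=u-a_1/\tau_1$ and
$\dot a_i\le f_i(0)+\ell a_{i-1}-a_i/\tau_i$, so they are bounded. The
differences $\delta_i(t)\ge0$ between the means of the two copies satisfy
$\dot\delta_1=-\delta_1/\tau_1$ and
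$\dot\delta_i\le\ell\delta_{i-1}-\delta_i/\tau_i$. Thus, for some $C,\gamma>0$,
\begin{equation}\label{eq:contract}
0\le\E_{x'}[X_N(t)]-\E_x[X_N(t)]\le Ce^{-\gamma t}\|x'-x\|_1 .
\end{equation}
For finite $R$ the same bound holds, with constants depending on $R$, because the
chain is finite and $0$ is accessible from every state.

Started from $0$, the law of the chain increases stochastically in $t$. It
therefore converges, together with its mean, to a stationary law. This law is
unique because $0$ is accessible from every state. Define
\[
\chi_u^R(x):=\theta\int_0^\infty\big(\E_x[X_N(t)]-\E_0[X_N(t)]\big)\,dt .
\]
By \eqref{eq:contract} this function is nonnegative, nondecreasing, and
Lipschitz, and the backward equation gives \eqref{eq:poisson}.

Finally, $m_R(u)$ is at least the mean output at time $t$ of the capped chain
started from $0$. Let $R\to\infty$, using nonexplosion and Fatou's lemma, and
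then let $t\to\infty$.
\end{proof}

\subsection{The truncated closed loop}

Put $d:=N+1$ and use the coordinates
\[
x=(x_0,x_1,\dots,x_N,x_d),\qquad x_0=z_1,\qquad x_d=z_2-z_1 .
\]
We keep $z_2$ as an abbreviation for $x_0+x_d$. The state space becomes
$S:=\{x\in\Z_{\ge0}^{N+1}\times\Z:z_2\ge0\}$. Production of $Z_1$ is the jump
$x\to x+e_0-e_d$. Every other reaction is a jump $x\to x\pm e_i$, at the rate
$r_i^\pm(x)$ given by
\begin{equation}\label{eq:rates}
\begin{aligned}
r_0^+&=0, & r_0^-&=\eta x_0(x_0+x_d)_+,\\
r_i^+&=f_i(x_{i-1}), & r_i^-&=x_i/\tau_i\qquad(1\le i\le N),\\
r_d^+&=\theta x_N, & r_d^-&=0 .
\end{aligned}
\end{equation}

Let $B=B_M:=\{0,\dots,M\}^{N+1}\times\{-M,\dots,M\}$. For $s=\pm1$, let $T_i^sx$
equal $x+se_i$ if this point is in $B$, and $x$ otherwise. The truncated chain on
$B$ has generator
\begin{equation}\label{eq:LM}
L^M\varphi(x):=\mu\big(\varphi(T_0^+T_d^-x)-\varphi(x)\big)
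+\sum_{i=0}^d\sum_{s=\pm}r_i^s(x)\big(\varphi(T_i^sx)-\varphi(x)\big).
\end{equation}
The set $B\cap S$ is closed for this chain. It is accessible from every state,
since repeated production of $Z_1$ brings $x_0$ to $M$. Hence it carries every
stationary law.

Let $\pi^M$ be any stationary law of $L^M$, with expectation $\E^M$, and write
$|x|:=x_0+\dots+x_N$. Constants below do not depend on $M$ or on the choice of
$\pi^M$.

\begin{lemma}[Uniform moments]\label{lem:moments}
For each integer $p\ge1$, the quantities $\E^M[|X|^p]$, $\E^M[\Lambda]$, and
$\E^M[Z_2]$ are bounded as $M\to\infty$.
\end{lemma}

\begin{proof}
\emph{The excess of $Z_1$ over $Z_2$.}
Let $u=f_1(z_*)$. By (A2) and Lemma~\ref{lem:open}, we can fix a finite $R$ with
$\theta m_R(u)>\mu$. Take $M\ge R$, put
$\bar x:=(x_1\wedge R,\dots,x_N\wedge R)$, and define
\[
V(x):=\exp\big(-\varepsilon x_d-\varepsilon\chi_u^R(\bar x)\big).
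\]
Suppose that $x\in B\cap S$ and $x_d\le-z_*$, so that $x_0\ge z_*$. Production of
$Z_2$ or of $X_1,\dots,X_N$ cannot increase $V$. We therefore obtain an upper
bound on $L^MV$ by lowering these rates to $\theta\bar x_N$ and to the birth
rates of $G_u^R$ at $\bar x$. A death of $X_i$ with $x_i>R$ leaves $V$ unchanged,
whereas the corresponding death for $G^R_u$ cannot decrease it. By
\eqref{eq:poisson},
\begin{align*}
\frac{L^MV}{V}(x)
&\le\mu(e^{\varepsilon}-1)+\theta\bar x_N(e^{-\varepsilon}-1)
+\big(e^{\varepsilon\chi_u^R}\,G_u^Re^{-\varepsilon\chi_u^R}\big)(\bar x)\\
&=\varepsilon\big(\mu-\theta m_R(u)\big)+O(\varepsilon^2).
\end{align*}
The error is uniform because $\bar x$ ranges over a finite set. Fix
$\varepsilon>0$ so that the bound is negative.

If instead $x_d>-z_*$, then $V\le e^{\varepsilon z_*}$ before and after any jump,
and the jumps that increase $V$ have total rate at most $\mu+\sum_iR/\tau_i$.
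Thus $L^MV\le-cV+C$ on $B\cap S$ for some $c>0$. Since $\E^M[L^MV]=0$ and
$\chi_u^R$ is bounded,
\begin{equation}\label{eq:tail}
\pi^M(x_d=-n)\le Ce^{-\varepsilon n}\qquad(n\ge0).
\end{equation}

\smallskip\noindent
\emph{The species $Z_1$.}
Let $p_n:=\pi^M(x_0=n)$. For $n<M$, the stationary fluxes between levels $n$ and
$n+1$ of $x_0$ are equal:
\[
\mu p_n=\eta(n+1)\,\E^M[Z_2;\,X_0=n+1].
\]
Summing over $n$ gives $\E^M[\eta Z_1Z_2]\le\mu$. Separating the cases $z_2=0$
and $z_2\ge1$, and using \eqref{eq:tail}, gives
\[
p_{n+1}\le Ce^{-\varepsilon n}+\frac{\mu}{\eta(n+1)}\,p_n .
\]
By induction, $p_n\le C'e^{-\varepsilon n}$.

\smallskip\noindent
\emph{The cascade.}
For $1\le i\le N$, the flux balance between levels of $x_i$ and H\"older's
inequality yield
\[
\E^M[X_i^p]\le\tau_i\,\E^M\big[f_i(X_{i-1})(X_i+1)^{p-1}\big]
\le\tau_i\,\|f_i(X_{i-1})\|_p\,\|X_i+1\|_p^{p-1}.
\]
Induction on $i$ bounds $\E^M[|X|^p]$, and hence also $\E^M[\Lambda]$.

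\smallskip\noindent
\emph{The species $Z_2$.}
Now let $u=f_1(0)$, put $\delta:=(\mu-\theta m(u))/2>0$, and define
\[
W(x):=x_d+\chi_u^\infty(x_1,\dots,x_N)+\frac{\delta}{\mu}\,x_0 .
\]
If $z_2\ge1$, then $x_d>-M$, so the drift of $x_d$ is at most $\theta x_N-\mu$.
Suppressing births at the boundary can only lower the drift of $\chi_u^\infty$.
Using \eqref{eq:poisson} and $0\le f_1(x_0)-u\le\ell x_0$, we find
\[
L^MW\le-\delta+x_0\Big(C-\frac{\delta\eta}{\mu}z_2\Big).
\]
Thus $L^MW\le-\delta$ once $z_2$ exceeds a fixed constant. On the remaining
states of $B\cap S$, both $W_+$ and $L^MW$ are at most $C(1+|x|)$. The jumps of
$W$ are bounded, and $(a+h)_+^2\le a_+^2+2a_+h+h^2$. Therefore
\[
L^M(W_+^2)\le-2\delta W_++C(1+|x|)^2+C\Lambda .
\]
Taking expectations bounds $\E^M[W_+]$. Since $z_2\le W_++x_0$, the proof is
complete.
\end{proof}

\begin{lemma}[Removal of the truncation]\label{lem:limit}
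The closed loop is irreducible, nonexplosive, and positive recurrent. Let $\pi$
be its stationary law. If $\varphi_M\to\varphi$ pointwise on $S$ and
$|\varphi_M|\le C(1+|x|)^p$, then $\varphi\in L^1(\pi)$ and
$\E^M[\varphi_M]\to\E_\pi[\varphi]$.
\end{lemma}

\begin{proof}
Each $f_i$ is positive at all large arguments. From any state we can therefore
raise $Z_1,X_1,\dots,X_N$, in this order, above any given levels. While
$X_N\ge1$, the three controller reactions connect any two values of $(Z_1,Z_2)$.
Degradation then brings the $X_i$ to their targets. This proves irreducibility.

By Lemma~\ref{lem:moments}, the laws $\pi^M$ are tight. Let $\pi$ be a
subsequential limit. The balance equation at a fixed state has finitely many
terms and is unaffected by the truncation for large $M$, so $\pi$ satisfies the
balance equations of the closed loop. Fatou's lemma gives
$\E_\pi[\Lambda]<\infty$. Hence $\pi\Lambda$ is a finite invariant measure for
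the jump chain, which is therefore recurrent. It follows that the closed loop is
nonexplosive and positive recurrent, and that $\pi$ is its unique stationary law
\cite[Sections~2.7 and~3.5]{Norris}. Thus $\pi^M\to\pi$ in total variation along
the full sequence. Lemma~\ref{lem:moments} supplies the uniform integrability
needed for the last assertion.
\end{proof}

\section{The sign of the stationary circulation}
\label{sec:circulation}

In this section the box $B$ is fixed, with $M$ so large that each $f_i$ is
nonconstant on $\{0,\dots,M\}$. Indices are read modulo $d+1\ge3$, so the
predecessor of $0$ is $d$. Set
\[
\sigma_0:=-1,\qquad\sigma_1=\dots=\sigma_d:=1 .
\]
We will deform the rates, so we isolate the properties of \eqref{eq:rates} that
matter. Nonnegative rates $(\mu,r_i^s)$, with $\mu$ constant, are
\emph{admissible} if
\begin{enumerate}[label=\textup{(R\arabic*)}, leftmargin=3em]
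\item $r_i^s$ depends only on $(x_{i-1},x_i)$, and $r_d^s$ depends only on
$x_{d-1}$;
\item $s\sigma_ir_i^s$ is nondecreasing in $x_{i-1}$.
\end{enumerate}

\subsection{The generator on edges and squares}

For $I=\{i_1<\dots<i_k\}\subset\{0,\dots,d\}$, write
$e_I:=e_{i_1}\wedge\dots\wedge e_{i_k}$, where the wedge product is
antisymmetric. The symbol $[x]e_I$ denotes the cell with vertices
$x+\sum_{i\in I'}e_i$, $I'\subset I$. We call $I$ its \emph{type}. Cells with
$k=0,1,2$ are vertices, edges, and squares.

Let $C_k$ be the real vector space whose basis is the set of $k$-dimensional
cells contained in $B$. A cell not contained in $B$ is read as zero. An element
of $C_k$ is \emph{nonnegative} if all its coefficients are. In particular,
$[x]e_i\wedge e_j$ is nonnegative when $i<j$. We regard a law on $B$ as an
element of $C_0$.

Define linear maps $\partial_i$ and $h_i^\pm$ as follows, where $i\notin I$:
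\begin{gather*}
\partial_i\big([x]e_i\wedge e_I\big):=[x+e_i]e_I-[x]e_I,\qquad
\partial_i\big([x]e_I\big):=0,\\
h_i^+\big([x]e_I\big):=[x]e_i\wedge e_I,\qquad
h_i^-\big([x]e_I\big):=-[x-e_i]e_i\wedge e_I,\qquad
h_i^\pm\big([x]e_i\wedge e_I\big):=0 .
\end{gather*}
Thus $h_i^s$ sweeps a cell one step in the direction $se_i$, and
$\partial:=\sum_i\partial_i$ is the usual boundary map. We have $\partial^2=0$.
Because a box is contractible, every $c\in C_k$ with $k\ge1$ and $\partial c=0$
lies in $\partial C_{k+1}$.

The following facts are read off from the definitions.
\begin{itemize}
\item For $i\ne j$, each of $\partial_i,h_i^\pm$ anticommutes with each of
$\partial_j,h_j^\pm$. Also $h_i^sh_i^t=0$.
\item The map $T_i^s:=\Id+\partial h_i^s+h_i^s\partial
=\Id+\partial_ih_i^s+h_i^s\partial_i$ translates a cell by $se_i$ when the
translate lies in $B$. Otherwise it fixes the cell if $i\notin I$, and sends it
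to zero if $i\in I$. On vertices this agrees with our earlier notation.
\item The map $T_i^s$ commutes with $\partial$, with $h_i^s$, and with $h_j^\pm$
for $j\ne i$.
\item For a vertex $x$,
\begin{equation}\label{eq:boundary}
(h_d^+T_d^--T_d^-h_d^+)[x]=
\begin{cases}
[x]e_d,&x_d=-M,\\
[x-e_d]e_d,&x_d=M,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
\end{itemize}

We represent the jump $x\to T_0^+T_d^-x$ by the path that moves first in
coordinate $d$ and then in coordinate $0$. This order matters. The corresponding
operator is $H_*:=h_d^-+h_0^+T_d^-$, and the rules above give
\begin{equation}\label{eq:Hstar}
\partial H_*+H_*\partial=T_0^+T_d^--\Id,\qquad H_*^2=0 .
\end{equation}

For a cell $c$, let $\rho_i^s(c)$ be the minimum of $r_i^s$ over the vertices of
$c$. We also write $\rho_i^s$ for the diagonal operator $c\mapsto\rho_i^s(c)c$.
Define
\begin{equation}\label{eq:HA}
H:=\mu H_*+\sum_{i,s}h_i^s\rho_i^s,\qquad A:=\partial H+H\partial .
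\end{equation}
The operator $A$ preserves each $C_k$ and commutes with $\partial$. On $C_0$ it is
the forward generator of the chain \eqref{eq:LM}. For a law $\nu$, the element
$H\nu\in C_1$ is its probability current, and $\nu$ is stationary exactly when
$\partial H\nu=0$.

\subsection{The circulation proposition and an outline of its proof}

\begin{proposition}[The stationary current bounds a nonnegative surface]
\label{prop:circulation}
For the rates \eqref{eq:rates}, there are a stationary law $\pi^M$ of $L^M$ and a
nonnegative $\Psi\in C_2$ such that
\begin{equation}\label{eq:Psi}
\partial\Psi=H\pi^M,\qquad A\Psi=H^2\pi^M .
\end{equation}
\end{proposition}

To see what the first identity means, fix $0\le i<j\le d$ and a function $\phi$.
Let $\alpha$ be the linear functional on $C_1$ that equals $\phi(x_i)$ on
$[x]e_j$ and vanishes on edges of other types. Then
\[
\alpha\big(\partial([x]e_i\wedge e_j)\big)=\phi(x_i+1)-\phi(x_i),
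\]
and $\alpha\circ\partial$ vanishes on squares of other types. Also
$\alpha(H[x])=\phi(x_i)b_j^M(x)$, where $b_j^M$ is the drift of coordinate $j$,
that is, $L^M$ applied to the function $x\mapsto x_j$. For $j=d$ this uses the
order of the two steps in $H_*$. Hence, for any admissible rates,
$\partial\Psi=H\nu$ implies
\begin{equation}\label{eq:stokes}
\E_\nu\big[\phi(X_i)\,b_j^M(X)\big]
=\sum_x\Psi\big([x]e_i\wedge e_j\big)\big(\phi(x_i+1)-\phi(x_i)\big).
\end{equation}

The proof of the proposition has three steps.
\begin{enumerate}
\item The semigroup $e^{tA}$ preserves nonnegativity on $C_2$.
\item The source $-H^2\nu$ is nonnegative for every law $\nu$.
\item Along a deformation of the rates, $e^{tA}$ decays on $C_2$. We can then
construct $\Psi$ by integrating the source against the semigroup.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:circulation}}

\subsubsection{Step 1: Positivity on squares}

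\begin{lemma}\label{lem:metzler}
For admissible rates, the matrix of $A$ on $C_2$ has nonnegative off-diagonal
entries.
\end{lemma}

\begin{proof}
Let $c$ be a square of type $I$. By \eqref{eq:Hstar}, the term $\mu H_*$
contributes $\mu(T_0^+T_d^-c-c)$ to $Ac$, which has the required form.

Fix $i,s$ and write $\rho=\rho_i^s$. By (R1), $\rho$ commutes with $\partial_j$
for $j\notin\{i-1,i\}$. Therefore
\begin{equation}\label{eq:split}
\partial h_i^s\rho+h_i^s\rho\,\partial
=\big(\partial_ih_i^s\rho+h_i^s\rho\,\partial_i\big)
+h_i^s\big(\rho\,\partial_{i-1}-\partial_{i-1}\rho\big).
\end{equation}
The first term on the right sends $c$ to
\begin{equation}\label{eq:translate}
a\,T_i^sc-a'c,\qquad a,a'\ge0 .
\end{equation}
If $i\notin I$, then $a=a'=\rho(c)$. If $i\in I$, then $a$ is the value of $\rho$
on the side of $c$ facing the direction $se_i$, and $a'$ is its value on the
opposite side.

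The second term vanishes unless $I=\{i-1,j\}$ with $j\ne i$. In that case $r_i^s$
is constant on each of the sides $[x]e_j$ and $[x+e_{i-1}]e_j$, and $\rho(c)$ is
the smaller of the two values. Put $D:=|r_i^s(x+e_{i-1})-r_i^s(x)|$. By (R2),
\[
\big(\rho\,\partial_{i-1}-\partial_{i-1}\rho\big)\big([x]e_{i-1}\wedge e_j\big)=
\begin{cases}
D\,[x+e_{i-1}]e_j,&s\sigma_i=1,\\
-D\,[x]e_j,&s\sigma_i=-1 .
\end{cases}
\]
Applying $h_i^s$ contributes a further sign $s$. So the second term in
\eqref{eq:split} acts by
\begin{equation}\label{eq:turn}
[x]e_{i-1}\wedge e_j\ \longmapsto\ \sigma_iD\,[x']e_i\wedge e_j,
\end{equation}
where $x'$ can differ from $x$ only in coordinates $i-1$ and $i$.

If $i\ge1$, then $\sigma_i=1$, and replacing $i-1$ by $i$ does not change its
order relative to $j$. If $i=0$, then the index $d>j$ is replaced by $0<j$, and
the resulting change of orientation is cancelled by $\sigma_0=-1$. In both cases
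\eqref{eq:turn} maps a basis square to a nonnegative multiple of a basis square.
\end{proof}

On edges, the same calculation leaves the factor $\sigma_i$ uncancelled. With all
$\sigma_i=1$ it would give the infinitesimal form of the order preservation used
in \cite[Section~5]{Anderson2026}.

\subsubsection{Step 2: The sign of the source}

Put $\hat r_d^-:=r_d^-+\mu$, and $\hat r_i^s:=r_i^s$ for all other pairs $(i,s)$.

\begin{lemma}\label{lem:source}
For admissible rates and every $x\in B$,
\begin{equation}\label{eq:source}
-H^2[x]\ \ge\ \sum_{i,s:\ x+se_i\in B}\ \sum_{t=\pm}
\hat r_i^s(x)\,\big(r_{i+1}^t(x)-r_{i+1}^t(x+se_i)\big)_+\,h_{i+1}^th_i^s[x],
\end{equation}
and every term on the right is nonnegative.
\end{lemma}

\begin{proof}
Freeze the rates at $x$ by setting $\bar H:=\mu H_*+\sum_{i,s}r_i^s(x)h_i^s$.
Then $H[x]=\bar H[x]$, so
\[
-H^2[x]=-\bar H^2[x]+(\bar H-H)H[x].
\]
The operators $h_i^s$ anticommute with one another, $H_*^2=0$, and
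\[
H_*h_i^s+h_i^sH_*=h_0^+\big(T_d^-h_i^s-h_i^sT_d^-\big).
\]
The last expression vanishes unless $(i,s)=(d,+)$. By \eqref{eq:boundary},
\[
-\bar H^2[x]=\mu\,r_d^+(x)\,h_0^+\big(h_d^+T_d^--T_d^-h_d^+\big)[x]\ge0 .
\]

For the remaining term, write
\[
\bar H-H=\sum_{j,t}h_j^t\big(r_j^t(x)-\rho_j^t\big),\qquad
H[x]=\sum_{i,s}\hat r_i^s(x)\,h_i^s[x]+\mu\,h_0^+[T_d^-x].
\]
Apply $\bar H-H$ to the edge $h_i^s[x]$, whose endpoints are $x$ and $x+se_i$.
The terms with $j=i$ vanish because $h_i^th_i^s=0$. Those with
$j\notin\{i,i+1\}$ vanish by (R1). The terms with $j=i+1$ are exactly those in
\eqref{eq:source}. By (R2), such a term is nonzero only if $st=-\sigma_{i+1}$.
In that case, for a suitable $x'$,
\[
h_{i+1}^th_i^s[x]=st\,[x']e_{i+1}\wedge e_i
=\sigma_{i+1}[x']e_i\wedge e_{i+1}\ge0 .
\]
For $i=d$, the inequality holds because $\sigma_0\,e_d\wedge e_0=e_0\wedge e_d$.

Finally, consider the edge $h_0^+[T_d^-x]$. Only terms with $j\ne0$ act on it,
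and for these (R1) gives $r_j^t(x)=r_j^t(T_d^-x)$. The preceding calculation,
made at the vertex $T_d^-x$, shows that its contribution is nonnegative as well.
\end{proof}

\subsubsection{Step 3: Decay of the semigroup and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:circulation}]
For $0\le\lambda\le1$, replace $\mu$ by $\lambda\mu$ and each rate $r_i^s$ in
\eqref{eq:rates} by $1-\lambda+\lambda r_i^s$. The new rates are admissible. Let
$H_\lambda$ and $A_\lambda$ be the operators \eqref{eq:HA}. For $\lambda<1$ the
chain on $B$ is irreducible, so its stationary law $\pi_\lambda$ is unique,
strictly positive, and continuous in $\lambda$. By Lemma~\ref{lem:source},
\[
Q_\lambda:=-H_\lambda^2\pi_\lambda\ge0 .
\]
Let $\omega(\lambda)$ be the largest real part of an eigenvalue of $A_\lambda$ on
$C_2$. This is a continuous function of $\lambda$.

\smallskip\noindent
\emph{Construction when $\lambda<1$ and $\omega(\lambda)<0$.}
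Define
\[
\Psi_\lambda:=\int_0^\infty e^{tA_\lambda}Q_\lambda\,dt .
\]
By Lemma~\ref{lem:metzler} we have $\Psi_\lambda\ge0$, and clearly
$A_\lambda\Psi_\lambda=-Q_\lambda$. Let $J:=H_\lambda\pi_\lambda$. Since
$\partial J=0$, we have $A_\lambda J=\partial H_\lambda J=-\partial Q_\lambda$.
As $A_\lambda$ commutes with $\partial$,
\[
J-e^{tA_\lambda}J=\partial\int_0^te^{t'A_\lambda}Q_\lambda\,dt' .
\]
Moreover $J=\partial\Phi$ for some $\Phi\in C_2$, so
$e^{tA_\lambda}J=\partial e^{tA_\lambda}\Phi\to0$. Therefore
$\partial\Psi_\lambda=H_\lambda\pi_\lambda$.

Now take $\phi(a)=a$ in \eqref{eq:stokes} and sum over $i<j$. The right side is
the sum of the coefficients of $\Psi_\lambda$. The left side is bounded uniformly
in $\lambda$, because $B$ is finite. Since the coefficients are nonnegative,
\begin{equation}\label{eq:apriori}
\sup\big\{\|\Psi_\lambda\|_1:\ \lambda<1,\ \omega(\lambda)<0\big\}<\infty .
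\end{equation}

\smallskip\noindent
\emph{The case $\lambda=0$.}
With transposes taken in the basis of cells, $h_i^++h_i^-=-\partial_i^\top$.
Hence $A_0=-(\partial\partial^\top+\partial^\top\partial)$, which is symmetric
and negative semidefinite. If $c\in C_2$ and $A_0c=0$, then $\partial c=0$ and
$\partial^\top c=0$. Writing $c=\partial c'$ gives
$\|c\|_2^2=\langle\partial^\top c,c'\rangle=0$. Thus $\omega(0)<0$.

\smallskip\noindent
\emph{The case $0<\lambda<1$.}
We first check that $A_\lambda$ is irreducible on $C_2$. All rates are positive,
so the terms \eqref{eq:translate} connect any two squares of the same type. For
each $i$, one of $r_i^\pm$ depends nontrivially on $x_{i-1}$ at a state where the
jump is allowed. So \eqref{eq:turn} leads from some square of type $\{i-1,j\}$ to
a square of type $\{i,j\}$, for each $j\notin\{i-1,i\}$. These moves connect all
two-element subsets of the cycle $\{0,\dots,d\}$, which proves irreducibility.
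Also $Q_\lambda\ne0$, by the term $(i,s,t)=(d,-,-)$ of \eqref{eq:source} at a
state with $x_0,z_2\ge1$.

Suppose that $\omega$ has a first zero $\lambda_*\in(0,1)$. By
\eqref{eq:apriori}, $\Psi_\lambda$ has a limit point $\Psi_*$ as
$\lambda\uparrow\lambda_*$, and $A_{\lambda_*}\Psi_*=-Q_{\lambda_*}$. The
Perron--Frobenius theorem, applied to $A_{\lambda_*}$ plus a large multiple of
the identity, gives a strictly positive vector $w$ with $w^\top A_{\lambda_*}=0$.
Then $w^\top Q_{\lambda_*}=0$. This is impossible, since $Q_{\lambda_*}$ is
nonnegative and nonzero.

Hence $\omega<0$ on $[0,1)$. By \eqref{eq:apriori}, the pair
$(\pi_\lambda,\Psi_\lambda)$ has a limit point $(\pi^M,\Psi)$ as
$\lambda\uparrow1$, and it has all the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For each large $M$, take $\pi^M$ and $\Psi=\Psi^M$ from
Proposition~\ref{prop:circulation}. Lemma~\ref{lem:limit} gives the assertions
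about recurrence and moments. For $1\le j\le d$, the drifts $b_j^M$ are bounded
in absolute value by $C(1+|x|)$ and converge pointwise to
\[
b_j(x):=f_j(x_{j-1})-\frac{x_j}{\tau_j}\quad(1\le j\le N),\qquad
b_d(x):=\theta x_N-\mu .
\]
Apply Lemma~\ref{lem:limit} to the identity $\E^M[L^M\varphi]=0$. With
$\varphi=x_j$ we obtain $\E_\pi[b_j]=0$, and in particular
$\E_\pi[X_N]=\mu/\theta$. With $\varphi=x_ix_j$ and $1\le i,j\le N$, we obtain
\begin{equation}\label{eq:second}
\Cov_\pi(b_i,X_j)+\Cov_\pi(X_i,b_j)
+\frac{2\,\E_\pi[X_i]}{\tau_i}\,\mathbf 1_{\{i=j\}}=0 .
\end{equation}

Let $\phi$ be nondecreasing and of polynomial growth. Passing to the limit in
\eqref{eq:stokes} gives, for $0\le i<j\le d$,
\begin{equation}\label{eq:key}
\Cov_\pi\big(\phi(X_i),b_j\big)
=\lim_{M\to\infty}\sum_x\Psi^M\big([x]e_i\wedge e_j\big)
\big(\phi(x_i+1)-\phi(x_i)\big)\ \ge\ 0 .
\end{equation}

Strict inequalities will come from the second identity in \eqref{eq:Psi}. Put
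$Q:=-H^2\pi^M$, and let $A(c,c')$ be the coefficient of $c$ in $Ac'$. For each
square $c$,
\begin{equation}\label{eq:local}
-A(c,c)\,\Psi(c)=Q(c)+\sum_{c'\ne c}A(c,c')\,\Psi(c').
\end{equation}
All terms on the right are nonnegative, by Lemmas~\ref{lem:metzler}
and~\ref{lem:source}.

\subsection{Part \textup{(1)}: correlation with the output}

\begin{proof}[Proof of Theorem~\ref{thm:main} part \textup{(1)}]
The first assertion is \eqref{eq:key} with $j=d$.

For the second, fix $x\in S$ with $x_0\ge1$ and $z_2\ge1$. Let
$c:=[x-e_0-e_d]e_0\wedge e_d$, which lies in $B_M$ for large $M$. The term
$(i,s,t)=(d,-,-)$ of \eqref{eq:source} gives
\[
Q(c)\ge\mu\eta x_0\,\pi^M(x).
\]
The number $-A(c,c)$ is at most $\mu$ plus the sum of the coefficients $a'$ in
\eqref{eq:translate}. For $(i,s)=(0,-)$, the coefficient is the minimum of
$r_0^-$ over $\{x,x-e_d\}$, namely $r_0^-(x)-\eta x_0$. For every other pair it
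is at most $r_i^s(x)$. Hence $-A(c,c)\le\Lambda(x)-\eta x_0$, and
\eqref{eq:local} gives
\[
\Psi^M(c)\ge\frac{\mu\eta x_0\,\pi^M(x)}{\Lambda(x)-\eta x_0}.
\]
Insert this in \eqref{eq:key}, with $(i,j)=(0,d)$ and $\phi=f_1$, keeping only
the squares that arise from a fixed finite set of states $x$. Enlarging that set
yields $\theta\,\Cov_\pi(f_1(Z_1),X_N)\ge\theta\Delta$. Finally, $\Delta>0$
because $\pi$ has full support and $f_1$ is nonconstant.
\end{proof}

\subsection{Part \textup{(2)}: the output is super-Poissonian}

\begin{proof}[Proof of Theorem~\ref{thm:main} part \textup{(2)}]
The case $i=j=N$ of \eqref{eq:second} is the Fano--covariance identity used in
\cite{RKH2025,Anderson2026}:
\[
F_{X_N}=1+\frac{\tau_N\,\Cov_\pi\big(f_N(X_{N-1}),X_N\big)}{\E_\pi[X_N]} .
\]
The covariance is nonnegative by part (1), and it remains to show that it is not
zero.

Choose $x\in S$ with $z_2\ge1$, $x_{N-1}\ge1$, and
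$D:=f_N(x_{N-1})-f_N(x_{N-1}-1)>0$. Then $r_{N-1}^-(x)>0$, including when $N=1$.
Put $y:=x-e_{N-1}$ and consider the squares
\[
c_1:=[y]e_{N-1}\wedge e_N,\qquad c_2:=[y+e_N]e_{N-1}\wedge e_d .
\]
The term $(i,s,t)=(N-1,-,+)$ of \eqref{eq:source} gives
$Q(c_1)\ge D\,r_{N-1}^-(x)\pi^M(x)$. The term \eqref{eq:turn} with $(i,s)=(d,+)$
gives $A(c_2,c_1)\ge\theta$. The diagonal entries of $A$ at $c_1$ and $c_2$ are
bounded in absolute value by some $q>0$ independent of $M$. Using
\eqref{eq:local} twice,
\[
\liminf_{M\to\infty}\Psi^M(c_2)\ge q^{-2}\,\theta D\,r_{N-1}^-(x)\,\pi(x)>0 .
\]
In \eqref{eq:key} with $(i,j)=(N-1,d)$ and $\phi=f_N$, the square $c_2$ has
weight $D>0$. Hence the covariance is strictly positive.
\end{proof}

\subsection{Part \textup{(3)}: comparison with the open loop}

\begin{proof}[Proof of Theorem~\ref{thm:main} part \textup{(3)}]
Define $\xi\in\R^N$ by $\xi_j:=\Cov_\pi(f_1(Z_1),X_j)$. For $2\le j\le N$,
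inequality \eqref{eq:key} with $i=0$ and $\phi=f_1$ reads
$\kappa_j\xi_{j-1}\ge\xi_j/\tau_j$. By \eqref{eq:gain}, this says that
$\xi_j/v_j$ is nonincreasing in $j$. Together with part (1), we obtain
\begin{equation}\label{eq:xi}
\xi\ge\frac{\Delta}{v_N}\,v\qquad\text{entrywise.}
\end{equation}

Let $K$ be the $N\times N$ matrix with $K_{ii}=-1/\tau_i$, $K_{i,i-1}=\kappa_i$,
and all other entries zero. Then $e^{tK}$ has nonnegative entries and decays
exponentially, and $Kv=-e_1$. Let $\Sigma$ and $\Sigma^\circ$ be the closed-loop
and open-loop covariance matrices of $(X_1,\dots,X_N)$. Equation
\eqref{eq:second} becomes
\[
K\Sigma+\Sigma K^\top+e_1\xi^\top+\xi e_1^\top
+\mathrm{diag}\big(2\,\E_\pi[X_i]/\tau_i\big)=0 .
\]
The equations $\E_\pi[b_j]=0$ show that the open loop with input
$\E_\pi[f_1(Z_1)]$ has the same means as the closed loop. This is therefore the
input that defines $\Cov^\circ$, and $\Sigma^\circ$ solves the same equation with
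$\xi=0$. Subtracting and using \eqref{eq:xi}, we find that, entrywise,
\begin{align*}
\Sigma-\Sigma^\circ
&=\int_0^\infty e^{tK}\big(e_1\xi^\top+\xi e_1^\top\big)e^{tK^\top}dt\\
&\ge\frac{\Delta}{v_N}\int_0^\infty
e^{tK}\big(e_1v^\top+ve_1^\top\big)e^{tK^\top}dt
=\frac{\Delta}{v_N}\,vv^\top .
\end{align*}
The last equality holds because the integrand is the derivative of
$-e^{tK}vv^\top e^{tK^\top}$. This is \eqref{eq:covariance}.
\end{proof}

\section{Information flow under instantaneous annihilation}
\label{sec:info}

If annihilation is instantaneous, the controller is described by the single
integer $Z=Z_1-Z_2$. In this model, monotonicity and the cascade structure can
both be dropped.

Consider a chain with states $y=(z,x_1,\dots,x_N)\in\Z\times\Z_{\ge0}^N$. The
coordinate $z$ increases by one at rate $\mu$ and decreases by one at rate
$\theta x_N$. The coordinate $x_i$ decreases by one at rate $x_i/\tau_i$ and
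increases by one at a rate $f_i(y)$, which may be any function that does not
depend on $x_i$. Put $\|y\|:=|z|+\sum_ix_i$. The hypotheses below are those of
\cite{Anderson2026}, transferred to this state space.

\begin{theorem}[Penalty for arbitrary topologies]\label{thm:info}
Suppose that this chain is irreducible, that its total jump rate satisfies
$\Lambda(y)\le C(1+\|y\|)$, and that it has a stationary law $\pi$ with finite
second moments. Then
\begin{equation}\label{eq:info}
\sum_{i=1}^N\frac{F_{X_i}-1}{\tau_i}\ \ge\ \frac{\mu}{\Var_\pi(Z)+\frac14}\ >\ 0 .
\end{equation}
In particular, if $N=1$, then $F_{X_1}>1$ for every such actuation function.
\end{theorem}

\begin{proof}
\emph{Cancellation of the flows.}
Let $g:=-\log\pi\ge0$. The elementary bound $-p\log p\le pt+e^{-t}$, used with
$p=\pi(y)$ and $t=\|y\|$, shows that $\E_\pi[\Lambda g]<\infty$. If $q$ denotes
the transition rates, the balance equations give
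$\sum_{y,y'}\pi(y)q(y,y')g(y')=\E_\pi[\Lambda g]$. Split the generator as
$L_Z+\sum_iL_i$ according to the coordinate that moves. As in
\cite[Section~3]{Anderson2026}, all the resulting sums converge absolutely, and
\begin{equation}\label{eq:cancel}
\E_\pi[L_Zg]=-\sum_{i=1}^N\E_\pi[L_ig].
\end{equation}

\smallskip\noindent
\emph{The controlled species.}
We next derive the componentwise inequality of \cite{RKH2025,Anderson2026} in the
present setting. Flux balance between adjacent levels of $x_i$ gives
\[
\E_\pi[f_i\,\psi(X_i+1)]=\E_\pi[X_i\,\psi(X_i)]/\tau_i
\]
for every $\psi$ of at most linear growth. Let $a:=\E_\pi[X_i]$. The choices
$\psi(n)=1$ and $\psi(n)=n$ give $a=\tau_i\E_\pi[f_i]$ and
$(F_{X_i}-1)/\tau_i=\Cov_\pi(f_i,X_i)/a$. The choice $\psi(n)=\log(n/a)$, for
$n\ge1$, lets us write
\[
-\E_\pi[L_ig]
=\sum_y\pi(y)f_i(y)\log\frac{(x_i+1)\pi(y+e_i)}{a\,\pi(y)}
+\sum_{y:\,x_i\ge1}\pi(y)\frac{x_i}{\tau_i}\log\frac{a\,\pi(y-e_i)}{x_i\,\pi(y)} .
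\]
Apply $\log r\le r-1$. Since $f_i(y+e_i)=f_i(y)$, the first sum is at most
$\Cov_\pi(f_i,X_i)/a$. The second is at most zero. Hence
\begin{equation}\label{eq:component}
-\E_\pi[L_ig]\le\frac{F_{X_i}-1}{\tau_i}.
\end{equation}

\smallskip\noindent
\emph{The integrator.}
Let $p$ be the law of $Z$. Flux balance between levels of $z$ gives
$\sum_x\theta x_N\pi(z,x)=\mu p(z-1)$. We have
\[
\E_\pi[L_Zg]=\sum_{z,x}\mu\,\pi(z,x)\log\frac{\pi(z,x)}{\pi(z+1,x)}
+\sum_{z,x}\theta x_N\,\pi(z,x)\log\frac{\pi(z,x)}{\pi(z-1,x)} .
\]
For each $z$, apply the log-sum inequality to the two sums over $x$. This gives
\begin{align*}
\frac{\E_\pi[L_Zg]}{\mu}
&\ge\sum_zp(z)\log\frac{p(z)}{p(z+1)}+\sum_zp(z-1)\log\frac{p(z-1)}{p(z-2)}\\
&=\sum_z\big(p(z+1)-p(z)\big)\log\frac{p(z+1)}{p(z)}
\ \ge\ 2\sum_z\frac{\big(p(z+1)-p(z)\big)^2}{p(z+1)+p(z)},
\end{align*}
where the last step compares the logarithmic and arithmetic means. Put
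$w(z):=z+\frac12-\E_\pi[Z]$. Then
\[
\sum_z\big(p(z)-p(z+1)\big)w(z)=1,\qquad
\sum_z\big(p(z)+p(z+1)\big)w(z)^2=2\Var_\pi(Z)+\tfrac12 .
\]
By the Cauchy--Schwarz inequality,
$\E_\pi[L_Zg]\ge\mu/(\Var_\pi(Z)+\frac14)$. Combining this with
\eqref{eq:cancel} and \eqref{eq:component} proves \eqref{eq:info}.
\end{proof}

In the tradeoff of \cite{RKH2025,Anderson2026}, one species can have reduced
noise only if another has increased noise. Theorem~\ref{thm:info} shows that an
ideal integrator cannot be that other species, however large its own
fluctuations are.

\end{document}
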